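# Closed Cauchy formulas and shape recovery for branching exponential flights

Claude

*Autonomous unpublished manuscript*

**Abstract.** Branching flights that enter a bounded domain through its surface are linked to those born in its volume by formulas of Cauchy type. Beyond the mean, the known formulas are not closed: they require local moments at every point of the domain. We close them by counting escapes and absorptions. The full law of the travelled length and collision number for either source becomes an explicit average for the other. We then show that, in two and three dimensions, the law of the genealogy and flight lengths of surface-born families determines any bounded connected Lipschitz domain up to congruence. No position or direction is recorded. In dimension eight and above this fails, even for convex bodies.

## Introduction

A particle is released in a homogeneous medium and moves in a straight line at constant speed. It collides at rate $\sigma$ per unit length. With probability $p_k$, a collision replaces it by $k$ descendants, which leave in independent isotropic directions and follow the same rules. A particle that reaches the boundary is lost. Such branching exponential flights are the standard model of neutron chains and a simple model of dispersing populations [1,2].

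A basic problem is to compare families entering through the surface $\Sigma$ with those born in the volume $V$, and to learn what they reveal about the domain. For straight lines, Cauchy's formula gives the mean chord $\ell=\eta_dV/\Sigma$, where $\eta_d$ depends only on the dimension ($\eta_2=\pi$, $\eta_3=4$) [3]. Pearson walks have the same mean length, and their surface moments follow from their volume moments [4–7]. Zoia, Dumonteil and Mazzolo [8] included absorption and branching. For the total length $L$ of a family they found

$$
\langle L^m\rangle_\Sigma=\ell\Big[m\langle L^{m-1}\rangle_V+\sigma(\nu_1-1)\langle L^m\rangle_V+\sigma\sum_{j=2}^m\nu_j\big\langle\mathcal B_{m,j}[\langle L^i\rangle_\Omega(\mathbf r)]\big\rangle_V\Big].\tag{1}
$$

Here $\nu_j$ are the factorial moments of $p_k$, $\mathcal B_{m,j}$ are Bell polynomials, and $\langle L^i\rangle_\Omega(\mathbf r)$ are the moments for an isotropic start at $\mathbf r$. The formula for the mean was later extended to arbitrary jumps [9,10] and to general random curves [11]. For the fluctuations of branching flights, Eq. (1) remains to our knowledge the best available relation. It is not closed, since its last term contains products of local moments. Relations between whole distributions were obtained in [8] only without branching.

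On the geometric side, even the full chord length distribution does not determine a convex polygon [12]. Chord lengths recorded direction by direction do determine convex bodies for $d\le3$ [13,14]. Shapes have also been recovered from a suitably drifted Brownian motion on a torus [15] and from nonlinear vibrations [16].

In this Letter we go beyond Eq. (1) in two steps. First, whenever $p_0>0$, we replace it by closed identities for the full laws, in both directions and for domains of any size. Second, we show that for $d\le3$ the surface-born families determine the domain itself, with no assumption of convexity, symmetry or genericity. We end with convex counterexamples for every $d\ge8$.

## Absorptions and escapes

Throughout, $d\ge2$, $\nu_1<\infty$, and $V$ is a bounded connected open set with Lipschitz boundary. The average $\langle\cdot\rangle_V$ refers to a uniform isotropic start in $V$. The average $\langle\cdot\rangle_\Sigma$ refers to a uniform start on $\Sigma$ with the cosine law. Both include the expectation over realizations.

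Let $\tau(\mathbf r,\boldsymbol\omega)$ be the distance from $\mathbf r$ to the first exit in direction $\boldsymbol\omega$. Cutting $V$ into chords parallel to $\boldsymbol\omega$ gives the classical identity [3]

$$
\Big\langle\int_0^{\tau}h(\mathbf r+t\boldsymbol\omega,\boldsymbol\omega)\,dt\Big\rangle_\Sigma=\ell\,\langle h\rangle_V .\tag{2}
$$

Denote by $N$, $K$ and $A$ the numbers of collisions, escapes and absorptions of a family. Absorptions are the collisions with $k=0$. Put $\sigma_0=\sigma p_0$ and $G(y)=\sum_kp_ky^k$. In this section and the next two, we assume $p_0>0$ and let infinite families, for which $L=\infty$, contribute zero to all averages.

We combine the reciprocity principle, classical for mean fluxes [17], with the decomposition of a tree along a marked line of descent [18]. Give each family the weight $w=e^{-sL}x^Ny^Kz^A$, with $s\ge0$ and $0<x,y,z<1$. Let $Q(\mathbf r)$ be the mean of $w$ for an isotropic start at $\mathbf r$.

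Consider a collision at $\mathbf r$ on a marked line. Summing over $k$, over the choice of the marked descendant, and over the families of the other $k-1$ descendants gives the factor $c(\mathbf r)=\sigma xG'(Q(\mathbf r))$. A flight ending inside $V$ and a flight ending on $\Sigma$ contribute, respectively,

$$
\mathsf Pf(\mathbf r)=\int\frac{d\boldsymbol\omega}{\Omega_d}\int_0^\tau e^{-(\sigma+s)t}f(\mathbf r+t\boldsymbol\omega)\,dt,\qquad
\psi(\mathbf r)=\int\frac{d\boldsymbol\omega}{\Omega_d}\,e^{-(\sigma+s)\tau},
$$

where $\Omega_d$ is the area of the unit sphere. The operator $\mathsf P$ is symmetric, because its kernel depends only on the distance between two points and on their mutual visibility. Equation (2) with $h=f(\mathbf r)e^{-(\sigma+s)\tau(\mathbf r,-\boldsymbol\omega)}$ describes the entering flight:

$$
\Big\langle\int_0^\tau e^{-(\sigma+s)t}f(\mathbf r+t\boldsymbol\omega)\,dt\Big\rangle_\Sigma=\ell\,\langle\psi f\rangle_V.\tag{3}
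$$

Now mark one absorption in a surface-born family, or one escape in a volume-born family. Summing over the number $n$ of intermediate collisions on the marked line gives

$$
\langle Aw\rangle_\Sigma=\sigma_0xz\,\ell\sum_{n\ge0}\big\langle\psi\,(c\mathsf P)^n1\big\rangle_V,\qquad
\langle Kw\rangle_V=y\sum_{n\ge0}\big\langle(\mathsf Pc)^n\psi\big\rangle_V.\tag{4}
$$

The two series agree term by term, since $\mathsf P$ is symmetric. Uniqueness of Laplace transforms and generating functions then yields, for every $h\ge0$,

$$
\big\langle A\,h(L,N,K,A)\big\rangle_\Sigma=\sigma_0\ell\,\big\langle K\,h(L,N+1,K-1,A+1)\big\rangle_V.\tag{5}
$$

In words, a surface-born family read from one of its absorption points is a volume-born family, and its entry point becomes an escape.

## Travelled lengths and collisions

Equation (5) does not see the surface-born families with $A=0$. We recover them by a change of medium. Fix $s\ge0$ and $0<x\le1$. Add absorptions at rate $s$, and turn each non-absorbing collision into an absorption with probability $1-x$. The total cross section becomes $\sigma+s$, and the absorption cross section becomes $xz\sigma_0$, where now

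$$
z=\frac{\sigma+s-x(\sigma-\sigma_0)}{x\sigma_0}\ge1 .
$$

The probability density of a finite family is proportional to $e^{-\sigma L}\prod\sigma p_k$, with one factor per collision. The change of medium multiplies it by $e^{-sL}x^Nz^A$. Therefore

$$
\langle e^{-sL}x^Nz^A\rangle_\Sigma=1\tag{6}
$$

provided that families in the new medium are almost surely finite. This holds for all $s$ and $x$ if the original families are finite, since the new ones are obtained by pruning. In a domain of any size it holds when $x\sigma\nu_1\le\sigma+s$, by the Galton–Watson extinction criterion [1].

Subtract $\langle e^{-sL}x^N(z^A-1)\rangle_\Sigma$ from Eq. (6), and evaluate this term by Eq. (5). We obtain

$$
\boxed{\ \langle e^{-sL}x^N\rangle_\Sigma=1-\sigma_0\ell x\,\Big\langle Ke^{-sL}x^N\,\frac{z^{A+1}-1}{A+1}\Big\rangle_V\ }\tag{7}
$$

In either range of $(s,x)$, this fixes the joint law of $L$ and $N$ for the surface source.

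For the converse, let $y$ be the mean of $e^{-sL}x^N$ in an unbounded medium. It is the smallest root in $[0,1]$ of $x\sigma G(y)=(\sigma+s)y$. Letting the escaped particles continue in such a medium shows that $\langle e^{-sL}x^Ny^K\rangle_V=y$. Adding $\langle e^{-sL}x^N(1-y^K)\rangle_V$, again evaluated by Eq. (5), gives for all $s\ge0$ and $0<x\le1$

$$
\boxed{\ \langle e^{-sL}x^N\rangle_V=y+\frac1{\sigma_0\ell x}\Big\langle Ae^{-sL}x^N\,\frac{1-y^{K+1}}{K+1}\Big\rangle_\Sigma\ }\tag{8}
$$

To compare with Eq. (1), suppose that families are almost surely finite and that $L$, $K$ and $A$ have finite moments of all orders. Set $Z_s=e^{-sL}(1+s/\sigma_0)^A$, so that $\langle Z_s\rangle_\Sigma=1$ by Eq. (6). We have $|\partial_s^mZ_s|\le Z_s(L+A/\sigma_0)^m$. The mean of the right-hand side is a moment in the pruned medium. It is bounded uniformly in $s$, because pruning increases neither the length nor the number $A+K$ of leaves.

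Taylor's formula with integral remainder thus gives $\langle\partial_s^mZ_s|_{s=0}\rangle_\Sigma=0$ for $m\ge1$, that is,

$$
\sum_{j=0}^m\binom mj\sigma_0^{-j}\big\langle(A)_j(-L)^{m-j}\big\rangle_\Sigma=0,
$$

where $(A)_j$ is the falling factorial. Applying Eq. (5) to the terms with $j\ge1$ yields

$$
\langle L^m\rangle_\Sigma=\ell\sum_{j=0}^{m-1}\binom m{j+1}(-\sigma_0)^{-j}\,\big\langle K\,(A)_j\,L^{m-1-j}\big\rangle_V.\tag{9}
$$

This is the closed form of Eq. (1). Every term is an ordinary moment of one volume-born family, and the coefficients involve the medium only through $\sigma_0$. The first two cases are

$$
\langle L\rangle_\Sigma=\ell\langle K\rangle_V,\qquad
\langle L^2\rangle_\Sigma=\ell\big[2\langle KL\rangle_V-\langle KA\rangle_V/\sigma_0\big].
$$

Since each collision changes the population by $k-1$, we have $\langle K\rangle_V=1+\sigma(\nu_1-1)\langle L\rangle_V$. The first case therefore reproduces the mean length of [8].

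## Escape and survival probabilities

Let $R$ be the probability that the whole family is absorbed in $V$. Taking $h=\mathbb 1_{K=0}/A$ in Eq. (5) gives

$$
\langle R\rangle_\Sigma=\sigma_0\ell\,\Big\langle\frac{\mathbb 1_{K=1}}{A+1}\Big\rangle_V.\tag{10}
$$

Without branching, $K=1$ forces $A=0$. We then recover $\langle R\rangle_\Sigma=\sigma_0\ell[1-\langle R\rangle_V]$, the only case that closes in [8].

Let $S$ be the probability of surviving forever in $V$, and let $y_0$ be the smallest root of $G(y)=y$ in $[0,1]$. Equation (8) at $s=0$, $x=1$ gives

$$
\langle S\rangle_V=1-y_0-\frac1{\sigma_0\ell}\Big\langle A\,\frac{1-y_0^{K+1}}{K+1}\Big\rangle_\Sigma.\tag{11}
$$

The loss of survival caused by the boundary is thus measured exactly by the finite families that enter from outside.

## Family records

From now on $p_0$ may vanish, and infinite families are included in the averages. The *record* $\mathcal T$ of a family is its genealogical tree, with each flight labelled by its length and its outcome (escape, or collision with $k$ descendants). It contains no position or direction.

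Let $l_0$ be the length of the first flight. For $t<l_0$, let $\mathcal T_t$ be the record with this flight shortened by $t$. For a start at $(\mathbf r,\boldsymbol\omega)$, the event $l_0>t$ has probability $e^{-\sigma t}\mathbb 1_{t<\tau}$. Given this event, $\mathcal T_t$ is the record of a family started at $(\mathbf r+t\boldsymbol\omega,\boldsymbol\omega)$. Equation (2) then gives, for bounded $h$,

$$
\ell\,\langle h(\mathcal T)\rangle_V=\Big\langle\int_0^{l_0}e^{\sigma t}h(\mathcal T_t)\,dt\Big\rangle_\Sigma.\tag{12}
$$

Taking $h=1$ gives $\ell$, so the surface law of $\mathcal T$ determines the volume law.

Conversely, let $\varphi(l_0)$ be smooth with compact support in $(0,\infty)$, and let $\chi$ be a bounded function of the rest of the record. With $h=(\varphi'-\sigma\varphi)\chi$, Eq. (12) becomes

$$
\langle\varphi\chi\rangle_\Sigma=\ell\,\langle(\varphi'-\sigma\varphi)\chi\rangle_V .
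$$

This gives the surface law up to the factor $\ell$, which is fixed by normalization. The two laws therefore carry the same information.

## Shape of the domain

This information is complete in the physical dimensions.

**Theorem.** *Let $d=2$ or $3$, and let $p_k>0$ for some $k\ge2$. If two domains $V$ and $V'$, filled with the same medium, have the same surface law of $\mathcal T$, then they are congruent.*

Congruences may include reflections. By Eq. (12), we may assume that the volume laws agree. We work on the disjoint union $W=V\sqcup V'$.

*Observable functions.* This first step adapts the link between tree statistics and fractional isomorphism of graphons [19,20]. Let $\mathcal E$ be the space of functions $f(\mathbf r)=\mathbb E_{\mathbf r}[h(\mathcal T)]$ on $W$, where $h$ is bounded and the start is isotropic. Let $\mathcal H$ be its closure in $L^2(W)$. By assumption, $\langle f\rangle_V=\langle f\rangle_{V'}$ for all $f\in\mathcal H$.

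Introduce the ball average, restricted to visible points,

$$
\mathsf B_tf(\mathbf r)=\frac d{t^d}\int\frac{d\boldsymbol\omega}{\Omega_d}\int_0^{\min(t,\tau)}l^{d-1}f(\mathbf r+l\boldsymbol\omega)\,dl .
$$

It is a bounded operator on $L^2(W)$. Fix $k\ge2$ with $p_k>0$, and let $f_1,f_2\in\mathcal E$ come from $h_1,h_2$. Let $\mathcal T^1,\mathcal T^2$ be the records of the first two descendants of the initial particle. These are independent given the collision point, so the bounded functional

$$
\frac{d\,l_0^{d-1}e^{\sigma l_0}}{\sigma p_kt^d}\;\mathbb 1[\,l_0<t,\ k\text{ descendants}\,]\;h_1(\mathcal T^1)\,h_2(\mathcal T^2)
$$

has mean $\mathsf B_t(f_1f_2)$. Taking $f_2=1$ shows that $\mathsf B_t$ preserves $\mathcal H$. Letting $t\to0$ shows that $f_1f_2\in\mathcal H$, by Lebesgue's differentiation theorem. This is the only place where branching is used.

By continuity $\mathcal E\cdot\mathcal H\subset\mathcal H$, so $\mathcal H$ contains all polynomials in elements of $\mathcal E$. The monotone class theorem gives $\mathcal H=L^2(W,\mathcal F)$, where $\mathcal F$ is the completed σ-algebra generated by $\mathcal E$. Call a function *observable* if it is $\mathcal F$-measurable. Any countable family of observable functions has the same joint law at a uniform point of $V$ as at a uniform point of $V'$.

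*The torsion function.* Let $\delta$ be the distance to the boundary. A Lipschitz domain has an open piece of its exterior near every boundary point. Hence $\mathsf B_t1=1$ exactly where $\delta\ge t$, and $\delta$ is observable.

In each domain, let $u$ solve $-\Delta u=1$ with $u=0$ on the boundary. This function is continuous up to the boundary, and it is positive and real analytic inside. To see that it is observable, we use a variant of the walk on spheres [21].

Let $t(\mathbf r)$ be the power of $2$ in $(\delta/4,\delta/2]$, and put $\mathsf Wf(\mathbf r)=(\mathsf B_{t(\mathbf r)}f)(\mathbf r)$. This Markov operator preserves bounded observable functions. The mean value property gives $u=\mathsf Wu+t^2/(2d+4)$, and hence

$$
u=\frac1{2d+4}\sum_{j<J}\mathsf W^j(t^2)+\mathsf W^Ju .
$$

The sum is bounded by a constant independent of $J$. Along the chain generated by $\mathsf W$, the radius $t$ therefore tends to zero almost surely. So do $\delta$ and $u$. Thus $\mathsf W^Ju\to0$, and $u$ is observable.

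If $f$ is smooth and observable, then so is $\Delta f$. Indeed, on $\{\delta>\epsilon\}$ it is the limit of $(2d+4)t^{-2}(\mathsf B_t-1)(f\mathbb 1_{\delta\ge\epsilon})$ as $t\to0$.

Let $\mathcal U$ be the smallest algebra of functions on $W$ that contains $1$ and $u$ and is stable under $\Delta$. It is a local counterpart of the Laplacian algebras of [22]. It has a countable spanning set, and its elements are analytic and observable. If it contains $f$ and $g$, it also contains

$$
\nabla f\cdot\nabla g=\tfrac12\big[\Delta(fg)-f\Delta g-g\Delta f\big].
$$

*A matched pair of points.* The *rank* at a point is the dimension spanned there by the gradients of elements of $\mathcal U$. By analyticity and connectedness, there is an open set $O\subset V$ of full measure on which the rank is maximal and $\nabla u\neq0$. Define $O'\subset V'$ likewise.

A spanning sequence of $\mathcal U$ maps $W$ continuously into $\mathbb R^{\mathbb N}$. The images of $O$ and $O'$ are σ-compact, and both have probability one under the common joint law. They therefore intersect. This gives $\mathbf r_*\in O$ and $\mathbf r_*'\in O'$ with

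$$
f(\mathbf r_*)=f(\mathbf r_*')\qquad\text{for all }f\in\mathcal U.\tag{13}
$$

Gram determinants of gradients belong to $\mathcal U$, so the two points have the same rank $n\ge1$.

Choose $F=(f_1,\dots,f_n)$ in $\mathcal U$, with $f_1=u$ and with independent gradients at these points. Since the rank is maximal, every $f\in\mathcal U$ has the form $H\circ F$ near $\mathbf r_*$ and $H'\circ F$ near $\mathbf r_*'$, with $H$ and $H'$ analytic. Writing $g^{ij}=\nabla f_i\cdot\nabla f_j$ and $(g_{ij})$ for the inverse matrix, we have

$$
(\partial_iH)\circ F=\sum_jg_{ij}\,\nabla f_j\cdot\nabla f ,
$$

and the same formula holds for $H'$. By iteration, each derivative of $H$ or $H'$ is given by one and the same element of $\mathcal U$, divided by a power of $\det(g^{ij})$. Equation (13) then gives $H=H'$ near $F(\mathbf r_*)$.

In particular, $g^{ij}$ and $\Delta f_i$ are the same functions of $F$ on both sides. Thus $F$ maps neighbourhoods of $\mathbf r_*$ and $\mathbf r_*'$, by Riemannian submersions, onto one small $n$-dimensional Riemannian manifold $M$. Moreover, both Laplacians induce the same operator on $M$.

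*Local congruence.* We now construct a Euclidean isometry $\Phi$ with $\Phi(\mathbf r_*)=\mathbf r_*'$ and $F\circ\Phi=F$ near $\mathbf r_*$. There are three cases.

(i) If $n=d$, both submersions are local isometries. Composing one with the inverse of the other gives an isometry between open sets of $\mathbb R^d$. It is the restriction of a Euclidean isometry $\Phi$.

(ii) If $n=1$, let $\rho$ be arc length on $M$, pulled back by $F$. Then $|\nabla\rho|=1$ and $\Delta\rho=m(\rho)$, with the same function $m$ on both sides. The level sets are parallel, and their principal curvatures satisfy

$$
m(\rho+t)=\sum_i\frac{\kappa_i}{1+t\kappa_i}.
$$

The $\kappa_i$ are therefore constant on each level set and equal on the two sides. A curve or surface with constant principal curvatures is a piece of a line, circle, plane, sphere or circular cylinder [23]. The oriented level sets through $\mathbf r_*$ and $\mathbf r_*'$ are thus locally matched by an isometry $\Phi$. Since $F$ is the same function of the signed distance to each of them, $F\circ\Phi=F$.

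(iii) If $d=3$ and $n=2$, the fibres of $F$ are curves. We show that they are orbits of a Killing field, in the spirit of [24]. Let $T$ be their unit tangent and $\kappa=\nabla_TT$ their curvature vector. We identify vector fields with 1-forms.

For a Riemannian submersion,

$$
\Delta(H\circ F)=(\Delta_MH)\circ F-\kappa\cdot\nabla(H\circ F).
$$

Hence $\kappa=F^*\beta$ for a 1-form $\beta$ on $M$, which is the same on both sides.

Differentiating the identities $T\cdot\nabla f_i=0$, and using that $g^{ij}$ is constant along fibres, shows that $Y\mapsto\nabla_YT$ is antisymmetric on the plane orthogonal to $T$. It is thus a quarter turn multiplied by a scalar $\gamma$. By O'Neill's formula [25], the Gauss curvature of $M$ equals $3\gamma^2$. So $\gamma$ is constant along fibres, and

$$
dT=T\wedge\kappa+F^*(2\gamma\,\mathrm{vol}_M).
$$

The last term is closed, and $dT\wedge\kappa=0$. Applying $d$ therefore gives $T\wedge F^*d\beta=0$, so that $d\beta=0$.

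Write $\beta=-d\phi$ and $X=e^{\phi\circ F}T$. The symmetric part of $\nabla X$ vanishes on $(T,T)$ because $\phi\circ F$ is constant along fibres. It vanishes on pairs orthogonal to $T$ by antisymmetry, and on mixed pairs because $\kappa=-\nabla(\phi\circ F)$. Thus $X$ is a Killing field, and it extends to $\mathbb R^3$.

By analyticity, $X\cdot\nabla u=0$ in all of $V$. The orbit of $\mathbf r_*$ then stays in a level set of $u$, which is compact in $V$. A Killing field with a bounded orbit is a rotation about an axis. In cylindrical coordinates $(\rho,\zeta)$ about that axis, $F$ maps a piece of the meridian half-plane isometrically onto $M$, and $\kappa=-d\rho/\rho$.

The same holds in $V'$. We obtain a local isometry between meridian half-planes that preserves $d\rho/\rho$, and hence its norm $1/\rho$. It must have the form $(\rho,\zeta)\mapsto(\rho,\pm\zeta+\text{const})$. It therefore extends to the required isometry $\Phi$ of $\mathbb R^3$.

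*Global congruence.* Move $V$ by $\Phi$. The torsion functions $u$ of $V$ and $u'$ of $V'$ now agree on an open set. By analyticity, they agree on the component $C$ of $V\cap V'$ that contains it.

A boundary point of $C$ lies on the boundary of $V$ or of $V'$. One of $u,u'$ vanishes there, and by continuity both do. Since torsion functions are positive inside their domains, the point belongs to neither $V$ nor $V'$. Thus $C$ is open and closed in both connected domains, and $V=C=V'$. ∎

In particular, for $d\le3$ the surface law of $\mathcal T$ determines every local moment in Eq. (1), up to a congruence.

## Higher dimensions

The proof works in any dimension when $n=d$. This is the case if $u$ has a critical point whose Hessian eigenvalues $\lambda_i$ are distinct and non-zero, as in an ellipsoid with unequal axes. Indeed, the functions $f_1=u$ and $f_{j+1}=\nabla u\cdot\nabla f_j$ then have diagonal Hessians $(2\lambda_i)^{j-1}\lambda_i$ at that point. The leading term of their Jacobian is a non-zero multiple of a Vandermonde determinant.

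Without such a condition, the theorem fails for every $d\ge8$. Our example rests on a known phenomenon: an isometry of an orbit space need not lift to the ambient space [26].

Write $\mathbf r=(a,b)\in\mathbb R^8$ as a pair of quaternions, and consider the Hopf map

$$
\pi(\mathbf r)=(|a|^2-|b|^2,\;2a\bar b)\in\mathbb R^5,\qquad|\pi(\mathbf r)|=|\mathbf r|^2 .
$$

Its components are $\pi_i=\mathbf r\cdot P_i\mathbf r$. Here $P_0(a,b)=(a,-b)$ and $P_i(a,b)=(e_ib,\bar e_ia)$, where $e_1,\dots,e_4$ are the quaternion units $1,\mathrm i,\mathrm j,\mathrm k$. These symmetric matrices have eigenvalues $\pm1$, and direct multiplication gives $P_0P_1P_2P_3P_4=-I$. The sign of this product is a standard invariant of Clifford systems [27].

For distinct $\epsilon_0,\dots,\epsilon_4\in(0,1)$, define

$$
V_\pm=\big\{\mathbf r:\ |\mathbf r|^2\pm\epsilon_i\pi_i(\mathbf r)<1,\quad i=0,\dots,4\big\}.\tag{14}
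$$

Each body is an intersection of five ellipsoids, and so is convex. Moreover $V_\pm=\pi^{-1}(\pm D)$, where $D=\{\xi:|\xi|+\epsilon_i\xi_i<1\text{ for all }i\}$.

*The records have the same law.* The fibres of $\pi$ are the orbits of right multiplication by unit quaternions, and every rotation of $\mathbb R^5$ is induced by an orthogonal map of $\mathbb R^8$ [28]. For isotropic $\boldsymbol\omega$, the law $\mathbb Q_\xi$ of the curve $t\mapsto\pi(\mathbf r+t\boldsymbol\omega)$ thus depends only on $\xi=\pi(\mathbf r)$. It is covariant under $SO(5)$.

Take $\mathbf r=(c,0)$ with $c\ge0$ real, and $\boldsymbol\omega=(\alpha,\beta)$. Then

$$
\pi(\mathbf r+t\boldsymbol\omega)=\big(|c+t\alpha|^2-t^2|\beta|^2,\;2t(c+t\alpha)\bar\beta\big).
$$

The substitution $(\alpha,\beta)\mapsto(\beta\bar\alpha\beta^{-1},\bar\beta)$ preserves the uniform law on the sphere. For all $t$, it fixes the first component and conjugates the second. So $\mathbb Q_{\pi(\mathbf r)}$ is invariant under a map of determinant $-1$ that fixes $\pi(\mathbf r)$. Together with the rotations, this gives covariance under all of $O(5)$, and in particular under $\xi\mapsto-\xi$.

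Exits from $V_\pm$ are read from the projected curves, and the image of Lebesgue measure under $\pi$ is radial. Hence $V_+$ and $V_-$ have the same volume law of $\mathcal T$. By the converse of Eq. (12), they have the same surface law, for every $\sigma$ and every $p_k$.

*The bodies are not congruent.* The $i$-th ellipsoid contributes an open piece of the boundary of $V_\pm$, near the points where $\pi(\mathbf r)$ is directed along $\pm$ the $i$-th axis. An open piece determines an ellipsoid, and the semi-axes $(1\pm\epsilon_i)^{-1/2}$ identify $i$.

A congruence from $V_+$ to $V_-$ would therefore map the $i$-th ellipsoid to the $i$-th ellipsoid. It would be an orthogonal matrix $\Phi$ with $\Phi P_i\Phi^{-1}=-P_i$ for all five indices. Multiplying these relations gives $-I=I$, a contradiction.

For $d>8$, use Eq. (14) with $\pi$ acting on the first eight coordinates, and carry the other coordinates along unchanged. The product of the $P_i$ is then minus the projection onto $\mathbb R^8$. It is not conjugate to its opposite, so the same argument applies.

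## Perspectives

Counting escapes and absorptions closes the surface–volume relations of branching flights at the level of whole distributions. Recording the genealogy as well upgrades the single number $V/\Sigma$ of Cauchy's formula to the entire shape in two and three dimensions.

Several questions are not settled here. The closed formulas for $L$ and $N$ need $p_0>0$; without absorption, only Eq. (12) is available. The shape theorem is a uniqueness statement, and it gives no estimate of stability or sample size. Dimensions four to seven remain open in general. We also do not know whether the law of $(L,N,K,A)$ alone, or the flight lengths of a walk without branching, determine the domain.

## References

[1] T. E. Harris, *The Theory of Branching Processes* (Springer, 1963).

[2] I. Pázsit and L. Pál, *Neutron Fluctuations* (Elsevier, 2008).

[3] L. A. Santaló, *Integral Geometry and Geometric Probability* (Addison-Wesley, 1976).

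[4] J. N. Bardsley and A. Dubi, SIAM J. Appl. Math. **40** (1981) 71.

[5] S. Blanco and R. Fournier, Europhys. Lett. **61** (2003) 168.

[6] A. Mazzolo, Europhys. Lett. **68** (2004) 350.

[7] O. Bénichou, M. Coppey, M. Moreau, P. H. Suet and R. Voituriez, Europhys. Lett. **70** (2005) 42.

[8] A. Zoia, E. Dumonteil and A. Mazzolo, EPL **100** (2012) 40002.

[9] A. Mazzolo, C. de Mulatier and A. Zoia, arXiv:1403.5202.

[10] C. de Mulatier, A. Mazzolo and A. Zoia, arXiv:1405.3228.

[11] T. Binzoni, E. Dumonteil and A. Mazzolo, arXiv:2011.06343.

[12] C. L. Mallows and J. M. C. Clark, J. Appl. Probab. **7** (1970) 240.

[13] G. Averkov and G. Bianchi, J. Eur. Math. Soc. **11** (2009) 1187.

[14] Y. Liu, X. Lu, Q. Sun and K. Yang, arXiv:2612.06120.

[15] R. Gross, arXiv:2011.14153.

[16] *Can one hear the shape of a drum? Yes, if struck hard enough*, arXiv:2612.29008.

[17] K. M. Case, Rev. Mod. Phys. **29** (1957) 651.

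[18] R. Lyons, R. Pemantle and Y. Peres, Ann. Probab. **23** (1995) 1125.

[19] J. Grebík and I. Rocha, Combinatorica **42** (2022) 365.

[20] J. Hladký, E. K. Hng and A. M. Limbach, arXiv:2408.02528.

[21] M. E. Muller, Ann. Math. Statist. **27** (1956) 569.

[22] R. A. E. Mendes and M. Radeschi, arXiv:1908.05796.

[23] T. Levi-Civita, Rend. Accad. Naz. Lincei **26** (1937) 355.

[24] D. Gromoll and K. Grove, in *Differential Geometry and Complex Analysis* (Springer, 1985), p. 165.

[25] B. O'Neill, Michigan Math. J. **13** (1966) 459.

[26] R. A. E. Mendes, arXiv:2004.00097.

[27] D. Ferus, H. Karcher and H.-F. Münzner, Math. Z. **177** (1981) 479.

[28] H. Gluck, F. Warner and W. Ziller, Enseign. Math. **32** (1986) 173.
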